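\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}

\title{Non-existence of Lyapunov exponents in finite codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 37C40, 37G25, 37E30}
\keywords{Lyapunov exponent; historic behavior; wandering domain; Newhouse domain; resonance; H\'enon map}

\begin{document}

\begin{abstract}
We prove that finitely many equations can force a surface diffeomorphism to have an open set on which no nonzero tangent vector has a Lyapunov exponent and time averages diverge. In parameter families, the diffeomorphisms satisfying such equations persist along submanifolds of finite codimension. They are dense in the $C^\infty$ Newhouse domain, and they include families of real H\'enon maps of large degree with any prescribed dissipative Jacobian. The proof uses a heteroclinic cycle with resonant multipliers, along which the length of each passage near a saddle determines the position of the next return.
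\end{abstract}

\maketitle

\section{Introduction}

A Newhouse domain is an open set of surface diffeomorphisms in which homoclinic tangencies of area-contracting saddles are dense \cite{N,PT}. In such a domain the usual asymptotic quantities can fail to exist on open sets of initial points. For time averages this was shown by Colli and Vargas \cite{CV} in a model, and by Kiriki and Soma \cite{KS} for a dense set of maps. For Lyapunov exponents it is a recent theorem of Kiriki, Li, Nakano and Soma \cite{KLNS26}, which concerns a dense set of $C^r$ maps, $2\le r<\infty$, and an open cone of tangent vectors. Density says nothing about how much of this behavior survives a perturbation. We show that there is a dense set of maps for which it survives every small deformation respecting finitely many equations.

Call a nonempty open set $U$ an \emph{irregular domain} of $f$ if:
\begin{itemize}
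\item the sets $f^n(U)$, $n\ge0$, are pairwise disjoint and their diameters tend to $0$;
\item for every $x\in U$ and every nonzero $v\in T_xM$, the sequence $\frac1n\log\|Df^n(x)v\|$ does not converge;
\item for some continuous function $\varphi$, the averages $\frac1n\sum_{l<n}\varphi(f^l(x))$ converge at no $x\in U$.
\end{itemize}
We say that $\mathcal D\subset\Diff^\infty(M)$ has \emph{codimension at most $k$} at $f\in\mathcal D$ if there is a smooth family $(f_b)$, $b\in\R^k$, with $f_0=f$ and the following property. For every $d$ and every smooth family $(f_{a,b})$, $(a,b)\in\R^d\times\R^k$, with $f_{0,b}=f_b$, there is a $C^1$ map $a\mapsto b(a)$, defined near $0$, such that $b(0)=0$ and $f_{a,b(a)}\in\mathcal D$.

\begin{main}\label{thm:A}
For every closed surface $M$ there is a set $\mathcal D\subset\Diff^\infty(M)$ with the following properties.
\begin{enumerate}
\item Every $f\in\mathcal D$ has an irregular domain.
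\item $\mathcal D$ has finite codimension at each of its points. Moreover, every family sufficiently $C^\infty$-close to the corresponding family $(f_b)$ meets $\mathcal D$.
\item The closure of $\mathcal D$ contains every smooth diffeomorphism with a homoclinic tangency of an area-contracting saddle. In particular, $\mathcal D$ is dense in every Newhouse domain.
\end{enumerate}
\end{main}

Takens \cite{T08} asked whether divergence of time averages on a set of positive volume can be persistent. For flows on surfaces it occurs in finite codimension: Bowen's attracting heteroclinic cycle needs only two saddle connections \cite{T94}. Attracting separatrix loops also give the examples of Ott and Yorke \cite{OY}, in which Lyapunov exponents do not exist. The time-one maps of these flows have infinite codimension among diffeomorphisms, since whole invariant curves must coincide. Theorem \ref{thm:A} provides a counterpart of these examples for surface diffeomorphisms. To our knowledge it is the first one of finite codimension, for either kind of irregularity.

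The diffeomorphisms of \cite{CV,KS,KLNS22,KLNS26} are limits of infinitely many perturbations, one for each return to the tangency. The closest result to ours is due to Berger and Biebler \cite{BB}. They found wandering domains with divergent time averages in five-parameter families, including smooth, analytic and polynomial ones. They need far fewer parameters than we do. Their parameters, however, come from an infinite inductive selection and are not described by finitely many equations.

We keep from these works the idea of a chain of shrinking rectangles, each mapped onto the tip of a fold. What is new is that the map aligns the chain by itself. A curve that spends time $n$ near a saddle is folded with its tip at a position which is a smooth function of $t=\sigma^{-n}$, provided the multipliers satisfy $|\lambda|\sigma^\theta=1$ for an integer $\theta$. The condition that this tip lands on the next fold is then an identity between two functions of $t$. Only finitely many Taylor coefficients of that identity matter, and they settle all the returns at once. Resonances have played a related role before. Peters and Vivas \cite{PV} used one to construct wandering Fatou disks, which are not open sets, in attracting skew products. Resonant tangencies of finite codimension with infinitely many sinks are studied in \cite{MMS}. For density we rely on the tangencies of high order of Gonchenko, Turaev and Shilnikov \cite{GTS}.

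The codimension we obtain is large, and we do not bound it uniformly on $\mathcal D$. We do not decide whether Lyapunov exponents can fail to exist on a set of positive area for an open set of surface diffeomorphisms, or for a set of positive probability. For comparison, they exist almost everywhere for every $S$-unimodal map with a non-flat critical point \cite{Ar}.

Finally, we apply the method to the generalized H\'enon maps
\[
H_\phi(X,Y)=(Y,\ \phi(Y)-\beta X).
\]
In \cite{KLNS26}, H\'enon maps are approximated by diffeomorphisms without Lyapunov exponents. Here the examples are polynomial automorphisms themselves.

\begin{main}\label{thm:B}
Let $0<|\beta|<1$. There is an integer $k$ such that, for every sufficiently large $d$, the space of real polynomials of degree at most $d$ contains a nonempty $C^1$ submanifold of codimension $k$ along which $H_\phi$ has an irregular domain.
\end{main}

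\section{Resonant cycles in an abstract setting}\label{s:cycles}

Smooth means $C^\infty$. A family is smooth jointly in the point and the parameter, and the parameter ranges over a neighborhood of the origin in a Euclidean space.

Let $p$ be a saddle of $f$ of minimal period $P$, and put $F=f^P$. Assume that its multipliers satisfy $0<|\lambda_p|<1<\sigma_p$, and put $L_p(x,y)=(\lambda_px,\sigma_py)$. A \emph{$C^R$ linearization} at $p$ is a germ of $C^R$ diffeomorphism $h_p:(\R^2,0)\to(M,p)$ with $F\circ h_p=h_p\circ L_p$. This equation extends $h_p$ to a local diffeomorphism on an $L_p$-invariant neighborhood of the two axes. The extension maps the horizontal axis onto $W^s(p)$ and the vertical axis onto $W^u(p)$. We use the following version with parameters of Sternberg's theorem \cite{St}, due to Belitskii and Samovol; see \cite{IY}.

\begin{thm}\label{thm:lin}
Given a hyperbolic linear map $L$ of $\R^2$ and $R\ge1$, there is $K=K(L,R)$ with the following property. Let $(F_a)$ be a smooth family, with any number of parameters, of local diffeomorphisms of $(\R^2,0)$ whose $K$-jets at $0$ all equal $L$. Then there are local diffeomorphisms $h_a$ of $(\R^2,0)$, of class $C^R$ jointly in the point and in $a$, such that $F_a\circ h_a=h_a\circ L$.
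\end{thm}

Let $q$ be a saddle of the same kind and the same period; $q=p$ is allowed in this paragraph. If $F^e(h_p(0,y))=h_q(x,0)$ with $x,y\neq0$ and $e\in\mathbb Z$, we call the germ
\[
T=h_q^{-1}\circ F^e\circ h_p:(\R^2,(0,y))\to(\R^2,(x,0))
\]
a \emph{transition} from $p$ to $q$, with \emph{exit} $(0,y)$ and \emph{entry} $(x,0)$. For every large $n$,
\[
T=L_q^{-n}\circ h_q^{-1}\circ F^{e+2n}\circ h_p\circ L_p^{-n}.
\]
Thus $T$ depends only on the germs of $h_p,h_q$ at $0$ and on the germ of $f$ along the connecting orbit. This formula also shows how to perturb $T$. If $g$ is close to the identity and supported in a small disk around $h_q(x,0)$, then replacing $f$ by $g\circ f$ replaces $T$ by $(h_q^{-1}\circ g\circ h_q)\circ T$. Transitions along other given orbits do not change if the disk is small enough.

Throughout the paper, $i\in\{1,2\}$ and $j=3-i$.

\begin{dfn}\label{def:cycle}
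A smooth diffeomorphism $f$ has a \emph{resonant cycle} if it has saddles $p,q$ as above, on different orbits and of the same minimal period, satisfying the following conditions.
\begin{itemize}
\item[{\bf RM}] (Resonant multipliers) For some integer $\theta\ge3$,
\[
|\lambda_q|\sigma_q^\theta=1,\qquad |\lambda_p|\sigma_p^{15}<1,\qquad |\lambda_p|\ne|\lambda_q|,\qquad \sigma_p\ne\sigma_q,
\]
and $\log\sigma_p/\log\sigma_q$ is rational.

\item[{\bf FL}] (Finite linearization) Put $R=10\theta$ and $K=\max\{K(L_p,R),K(L_q,R)\}$. The $K$-jets of $F$ at $p$ and $q$ are conjugate to $L_p$ and $L_q$. The next two conditions hold for some choice of $C^R$ linearizations $h_p,h_q$.

\item[{\bf HC}] (Heteroclinic cycle) There is a transition $G=(G^s,G^u)$ from $q$ to $p$, with exit $(0,z)$, along a quadratic tangency:
\[
G^u(0,z)=\partial_yG^u(0,z)=0\ne\partial_y^2G^u(0,z).
\]
There are transitions $T_1,T_2$ from $p$ to $q$ along two different orbits of transverse intersection, with exits $(0,y_i)$ and entries $(x_i,0)$.
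\end{itemize}
To state the last condition, put $c=\partial_xG^u(0,z)\neq0$ and write
\[
T_i(0,v)=\bigl(\gamma_i(\tau_i(v)),\ \tau_i(v)\bigr),
\]
where $\tau_i(y_i)=0$, $\tau_i'(y_i)\neq0$ and $\gamma_i(0)=x_i$. Let
\[
H_i(t,y)=G^u\bigl(t^\theta\gamma_i(ty),\,y\bigr).
\]
For small $t$, the function $H_i(t,\cdot)$ has a unique critical point $Z_i(t)$ near $z$. Since $H_i(t,\cdot)-H_i(0,\cdot)=O(t^\theta)$, the critical value has the form
\begin{equation}\label{eq:W}
H_i(t,Z_i(t))=V+t^\theta W_i(t).
\end{equation}
Here $V$ is the critical value of $G^u(0,\cdot)$, which is $0$ by {\bf HC}. The functions $Z_i,W_i$ are of class $C^{8\theta}$, with $Z_i(0)=z$ and $W_i(0)=cx_i$.
\begin{itemize}
\item[{\bf MJ}] (Matching of jets) For $i=1,2$ we have $y_j=cx_i$ and
\[
E_i(t):=\tau_j(W_i(t))-t^iZ_j(t^i)=O(t^{7\theta})\qquad(t\to0).
\]
\end{itemize}
\end{dfn}

\begin{remark}
Let $t=\sigma_q^{-n}$ with $n$ even. Then $L_q^n$ carries the curve $x=\gamma_i(y)$ to the curve $x=t^\theta\gamma_i(ty)$. The map $G$ folds this curve at its point of height $Z_i(t)$, and the tip of the fold has height $t^\theta W_i(t)$. Suppose that a passage near $p$ now expands heights by $t^{-\theta}$. Condition {\bf MJ} says that, after $T_j$ and $in$ further steps near $q$, the tip arrives at the next folding point, up to a very small error.
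\end{remark}

Let $\mathcal D$ be the set of diffeomorphisms with a resonant cycle. Theorem \ref{thm:A} is the conjunction of the next three statements.

\begin{thm}\label{thm:dense}
Every smooth diffeomorphism with a homoclinic tangency of an area-contracting saddle is a $C^\infty$ limit of elements of $\mathcal D$.
\end{thm}

\begin{thm}\label{thm:irr}
Every $f\in\mathcal D$ has an irregular domain.
\end{thm}

\begin{thm}\label{thm:pers}
Assertion {\rm(2)} of Theorem \ref{thm:A} holds for $\mathcal D$.
\end{thm}

The rest of this section proves Theorem \ref{thm:dense}. Theorem \ref{thm:irr} is proved in Sections \ref{s:rect} and \ref{s:asym}, Theorem \ref{thm:pers} in Section \ref{s:pers}, and Theorem \ref{thm:B} in Section \ref{s:henon}.

\subsection{The matching equations}
The equations in {\bf MJ} are triangular in the Taylor coefficients of $\gamma_1$ and $\gamma_2$.

\begin{lem}\label{lem:tri}
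Fix $G,\tau_1,\tau_2$ and $x_1,x_2$ with $y_j=cx_i$. Let $1\le l<7\theta$, and replace each $\gamma_i$ by a $C^R$ function $\tilde\gamma_i=\gamma_i+\varepsilon_iy^l+O(y^{l+1})$. Then
\begin{equation}\label{eq:tri}
\tilde E_i(t)-E_i(t)=c\,z^l\,\tau_j'(y_j)\,\varepsilon_i\,t^l+O(t^{l+1}).
\end{equation}
Consequently there are polynomials $\gamma_1,\gamma_2$ with $\gamma_i(0)=x_i$ for which {\bf MJ} holds. They satisfy $\gamma_1'(0)=1/(c\,\tau_2'(y_2))$ and $\gamma_2'(0)=0$.
\end{lem}

\begin{proof}
We have
\[
\tilde H_i(t,y)-H_i(t,y)=\varepsilon_i\,t^{\theta+l}y^l\,\partial_xG^u(0,y)+O(t^{\theta+l+1}),
\]
and the $y$-derivative of this difference is $O(t^{\theta+l})$. The critical point is nondegenerate, so $\tilde Z_i-Z_i=O(t^{\theta+l})$. Moving the point of evaluation from $Z_i$ to $\tilde Z_i$ changes $H_i$ by $O(t^{2\theta+2l})$. Therefore
\[
\tilde W_i-W_i=c\,z^l\varepsilon_it^l+O(t^{l+1}).
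\]
The term $t^iZ_j(t^i)$ changes by $O(t^{\theta+l+1})$. This proves \eqref{eq:tri}.

Start with the constant functions $\gamma_i=x_i$. Then $W_i=cx_i+O(t^\theta)$, so $E_1=-zt+O(t^2)$ and $E_2=O(t^2)$. The factor $c\,z^l\tau_j'(y_j)$ is nonzero, so \eqref{eq:tri} lets us remove the terms of order $l=1,\dots,7\theta-1$ one after another. The step $l=1$ gives the stated derivatives.
\end{proof}

A \emph{linearized family} is a smooth family $(f_a)$ together with germs of linearizations at the continuations of $p$ and $q$ that are jointly $C^R$. The multipliers may depend on $a$. Suppose that $f_0$ satisfies {\bf HC} and {\bf MJ} for a given $\theta$. Then $G,T_1,T_2$ continue as jointly $C^R$ maps, and the formulas in Definition \ref{def:cycle} define $V$ and $E_i$ for all small $a$. Put
\[
\Psi(a)=\Bigl(V,\ \bigl(E_i^{(l)}(0)\bigr)_{i=1,2;\ 0\le l<7\theta}\Bigr)\in\R^{1+14\theta}.
\]
The functions $E_i$ are jointly $C^{8\theta}$, so $\Psi$ is $C^1$. If $\Psi(a)=0$, then $f_a$ satisfies {\bf HC} and {\bf MJ}.

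\begin{lem}\label{lem:sub}
Suppose that $f$ satisfies {\bf HC} and {\bf MJ}. There is a family $(g_b)$, $b\in\R^{1+14\theta}$, of diffeomorphisms supported away from the orbits of $p$ and $q$, with $g_0=\mathrm{id}$, such that $D\Psi(0)$ is invertible for the family $(g_b\circ f)$, linearized by the unchanged germs $h_p,h_q$.
\end{lem}

\begin{proof}
Take small disjoint disks around the entry points of $G,T_1,T_2$. In the first disk, choose a smooth compactly supported vector field that equals $\partial_y$ at the entry point, in the coordinates $h_p$. In the disk of $T_i$ choose, for each $0\le l<7\theta$, such a field whose $7\theta$-jet at the entry point, in the coordinates $h_q$, is that of $y^l\partial_x$. Let $g_b$ be the time-one map of the linear combination of these fields with coefficients $b$.

The first field changes $V$ at unit rate. The other fields do not change $G$ or $V$. To first order in $b$, and on the level of $7\theta$-jets, they leave $\tau_1,\tau_2$ unchanged and add $y^l$ to $\gamma_i$. By \eqref{eq:tri} and the formula $E_i(0)=\tau_j(c\gamma_i(0))$, the matrix $D\Psi(0)$ is triangular with nonzero diagonal entries.
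\end{proof}

\subsection{Reduction to two saddles joined by arcs}
Fix an integer $r\ge2$.

\begin{lem}\label{lem:red}
Let $f$ be as in Theorem \ref{thm:dense}. Then $f$ is a $C^r$ limit of smooth diffeomorphisms having saddles $p,q$ on different orbits, with the same minimal period and with smooth linearizations, such that:
\begin{itemize}
\item[(a)] {\bf RM} holds, except that $\log\sigma_p/\log\sigma_q$ is irrational;
\item[(b)] $W^u(q)$ has a quadratic tangency with $W^s(p)$;
\item[(c)] each branch of $W^u(p)$ shares an arc with $W^s(p)$, and $W^u(p)$ shares an arc with $W^s(q)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: an arc of tangency.}
We use the following theorem \cite{GTS} (see also \cite{Ka}): a smooth surface diffeomorphism with a homoclinic tangency is a $C^r$ limit of smooth diffeomorphisms for which the continuation of the same saddle has a homoclinic tangency of arbitrarily high order. If the order exceeds $r$, a $C^r$-small local perturbation makes the two invariant manifolds coincide along an arc. We then perturb the multipliers so that they are non-resonant, and restore a subarc by a small shear near it. By Sternberg's theorem \cite{St}, the saddle is now smoothly linearizable.

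Thus, in smooth coordinates, the square of the return map at the saddle is $L(x,y)=(\lambda x,\sigma y)$, with $0<\lambda<1<\sigma$ and $\lambda\sigma<1$. Some positive iterate of $f$ is given, near a compact segment $\{0\}\times I$ of the unstable axis, by
\[
A(x,y)=\bigl(\alpha(x,y),\ x\,\omega(x,y)\bigr),
\]
where $\alpha_0=\alpha(0,\cdot)$ is a diffeomorphism onto its image. We take $I$ so short that the image arc has a neighborhood whose closure misses the orbit of the saddle and all other iterates of this arc.

\emph{Step 2: rescaling.}
Choose a compact interval $I_0\subset\operatorname{int}I$ and disjoint compact intervals $I_p,I_q,J_1,\dots,J_4$ in its interior, with $J_1,J_2$ on opposite sides of $I_p$. Choose a smooth map $\varphi:I\to\operatorname{int}I$ as follows.
\begin{itemize}
\item On $I_p$ and on $I_q$ it is affine and increasing, and maps the interval onto a neighborhood of $I_0$. Denote its fixed points there by $Y_p$ and $Y_q$.
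\item It equals $Y_p$ on $J_1\cup J_2$, and equals $Y_q$ on $J_3$.
\item It has a nondegenerate critical point in $\operatorname{int}J_4$, with critical value $Y_p$.
\end{itemize}
For large $n$, compose $f$ with a diffeomorphism supported in the neighborhood from Step 1 and equal to the shear
\[
(x,y)\mapsto\bigl(x,\ y+\sigma^{-n}\varphi(\alpha_0^{-1}(x))\bigr)
\]
on a fixed neighborhood of $\alpha_0(I_0)\times\{0\}$. This perturbation has $C^r$ size $O(\sigma^{-n})$. Consider the return map obtained by applying $A$, the shear and $L^n$. In the coordinates $(X,y)$, where $x=\lambda^nX$, it is $\mathcal R_n(X,y)=(X',y')$ with
\begin{equation}\label{eq:ret}
X'=\alpha(\lambda^nX,y),\qquad
y'=\varphi(\alpha_0^{-1}(X'))+(\lambda\sigma)^nX\,\omega(\lambda^nX,y).
\end{equation}
Here $X$ is bounded and $y\in I_0$. The Jacobian of $\mathcal R_n$ is comparable to $(\lambda\sigma)^n$, and $\mathcal R_n$ converges smoothly to $(X,y)\mapsto(\alpha_0(y),\varphi(y))$.

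The limit map has hyperbolic fixed points at the heights $Y_p$ and $Y_q$. Their local stable manifolds are horizontal, and their local unstable manifolds are graphs over all of $I_0$ in the variable $y$. For large $n$, the map $\mathcal R_n$ has saddle fixed points $p,q$ whose local invariant manifolds are $C^r$-close to these; see \cite[Appendix 1]{PT}. A returning orbit meets the support of the perturbation exactly once. Hence $p$ and $q$ lie on different orbits and have the same minimal period.

\emph{Step 3: the multipliers.}
Let the slope of $\varphi$ on $I_q$ vary in a fixed small interval. Uniformly in this slope, $\sigma_q$ converges to it and $\log|\lambda_q|=n\log(\lambda\sigma)+O(1)$. So the values of $-\log|\lambda_q|/\log\sigma_q$ are large and fill an interval whose length tends to infinity with $n$. Fix a large $n$, and a slope for which this ratio is an integer $\theta>r$. For large $n$ we also have $|\lambda_p|\sigma_p^{15}<1$.

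All resonant monomials at $q$ have degree at least $\theta+2$. Hence $F=L_q+O(\|(x,y)\|^{r+1})$ in suitable smooth coordinates at $q$. Cutting off the remainder near $q$ is an arbitrarily $C^r$-small perturbation, and it makes $F$ linear there. Next perturb the multipliers of $p$ so that they are non-resonant, $|\lambda_p|\ne|\lambda_q|$, and $\log\sigma_p/\log\sigma_q$ is irrational. Then $p$ is smoothly linearizable too, and (a) holds. Since $n$ is fixed, we may take these perturbations small in the coordinates $(X,y)$ as well.

\emph{Step 4: the connections.}
The image under $\mathcal R_n$ of the part of $W^u_{\rm loc}(p)$ over $J_1$ is a graph over the $X$-axis. It is $C^r$-close to a piece of $W^s_{\rm loc}(p)$. By \eqref{eq:ret}, adding a function $\Delta$ to $\varphi$ on $J_1$ moves this graph vertically by $\Delta\circ\alpha_0^{-1}$. It does not move the local invariant manifolds of $p$ and $q$. So a $C^r$-small change of $\varphi$ on $J_1$ makes the two curves share an arc. The same argument on $J_2$ and $J_3$ gives the rest of (c). Finally, adding a small constant to $\varphi$ near its critical point in $J_4$ makes the image of $W^u_{\rm loc}(q)$ quadratically tangent to $W^s_{\rm loc}(p)$.
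\end{proof}

\subsection{Construction of the transverse transitions}
The arcs in (c) allow us to prescribe a transition along the vertical axis.

\begin{lem}\label{lem:real}
Let $f$ satisfy the conclusions of Lemma \ref{lem:red}. Let $w_1=h_p(0,y_*)$ and $w_2$ be interior points of arcs shared by $W^u(p)$ and $W^s(p)$, on different orbits. Let $w_3=h_q(x_*,0)$ be an interior point of an arc shared by $W^u(p)$ and $W^s(q)$. Let $\Gamma$ be a smooth germ of curve with $\Gamma(y_*)=(x_*,0)$, transverse to the horizontal axis.

Then there is a diffeomorphism $g$, arbitrarily $C^r$-close to the identity and supported in any given small disks around $w_1,w_2,w_3$, such that $g\circ f$ has a transition $T$ from $p$ to $q$ with $T(0,v)=\Gamma(v)$ near $y_*$. The orbit of $T$ can be made to lie in any given neighborhood of the closure of the orbits of $w_1,w_2,w_3$.
\end{lem}

\begin{proof}
Write $L,\lambda,\sigma$ for $L_p,\lambda_p,\sigma_p$. Let $A_1,A_2,A_3$ be the transitions at $w_1,w_2,w_3$ with $e=0$. Each maps the vertical axis into the horizontal axis. Let $(0,\eta)$ and $(\xi,0)$ be the exit and the entry of $A_2$. By a choice of $g$, we may compose each $A_l$ on either side with maps that are $C^r$-close to the identity on fixed neighborhoods. Germs used below are extended to smooth functions on $\R$.

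The curve $A_3^{-1}\circ\Gamma$ is transverse to the vertical axis, so it is a graph $y=\rho(x)$. Put
\[
S_3(x,y)=(x-\lambda^{m_2}\xi,\ y),\qquad
S_2(x,y)=\bigl(x,\ y+\sigma^{-m_2}\rho(\lambda^{m_2}(x-\xi))\bigr).
\]
These maps tend to the identity as $m_2\to\infty$. The map $S_3\circ L^{m_2}\circ S_2$ sends the horizontal axis near $(\xi,0)$ onto the graph of $\rho$ near $x=0$. Fix a large $m_2$. Then there is a germ of diffeomorphism $\chi$ with $\chi(y_*)=\eta$ and
\[
A_3\circ S_3\circ L^{m_2}\circ S_2\circ A_2\,(0,\chi(v))=\Gamma(v).
\]
Write $A_1(0,v)=(\alpha(v),0)$ and put
\[
S_1(x,y)=\bigl(x,\ y+\sigma^{-m_1}\chi(\alpha^{-1}(x))\bigr),\qquad
S_2'(x,y)=\bigl(x-\lambda^{m_1}\alpha(\chi^{-1}(y)),\ y\bigr).
\]
These maps tend to the identity as $m_1\to\infty$, and
\[
S_2'\circ L^{m_1}\circ S_1\circ A_1\,(0,v)=(0,\chi(v)).
\]
Choose $g$ so that $A_1,A_2,A_3$ become $S_1\circ A_1$, $S_2\circ A_2\circ S_2'$ and $A_3\circ S_3$.

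For large $m_1,m_2$, the resulting orbit closely follows the orbits of $w_1$, $w_2$ and $w_3$ in turn, passing from one to the next near the orbit of $p$. The disks are small, so it meets each of them only at the intended time. Its transition is therefore the composition of the maps above, which sends $(0,v)$ to $\Gamma(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
It suffices to approximate in the $C^r$ topology for each $r$. So we may assume that $f$ satisfies the conclusions of Lemma \ref{lem:red}. Let $G$ be a transition along the tangency in (b), and let $c$ be as in Definition \ref{def:cycle}.

Let $\mathcal Y$ be the set of $y$ such that $h_p(0,y)$ is interior to an arc shared by $W^u(p)$ and $W^s(p)$. It is open, invariant under multiplication by $\sigma_p^{\pm1}$, and contains numbers of both signs. Let $\mathcal X$ be the set of $x$ such that $h_q(x,0)$ is interior to an arc shared by $W^u(p)$ and $W^s(q)$. It is open, nonempty and invariant under multiplication by $\lambda_q^{\pm1}$. By (a), the group generated by $\sigma_p$ and $\lambda_q^2$ is dense in $(0,\infty)$. Hence $\{x\in\mathcal X:cx\in\mathcal Y\}$ is a nonempty open set.

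Choose $x_1,x_2$ in this set and put $y_j=cx_i$. Avoiding countably many choices, we may assume that the four points $h_q(x_i,0)$, $h_p(0,y_i)$ lie on different orbits. Put $\tau_i(v)=v-y_i$, and take $\gamma_1,\gamma_2$ from Lemma \ref{lem:tri}. Apply Lemma \ref{lem:real} to each of the two curves $v\mapsto(\gamma_i(\tau_i(v)),\tau_i(v))$, with auxiliary points $w_2$ on two further orbits. If the six disks are small, the two constructions interfere neither with each other nor with $G$. We obtain a smooth $f'$, arbitrarily $C^r$-close to $f$, that satisfies all of Definition \ref{def:cycle} except the rationality condition.

Let $f'_a$ be the composition of $f'$ with a diffeomorphism supported near $p$ and equal to $(x,y)\mapsto(x,(1+a)y)$ near the origin of the coordinates $h_p$. With $(g_b)$ from Lemma \ref{lem:sub}, the family $g_b\circ f'_a$ is linearized by the unchanged smooth germs $h_p,h_q$. By the implicit function theorem, $\Psi(a,b(a))=0$ for a $C^1$ function $b(a)$ with $b(0)=0$. Choose a small $a$ for which $\log((1+a)\sigma_p)/\log\sigma_q$ is rational. Then $g_{b(a)}\circ f'_a\in\mathcal D$.
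\end{proof}

\section{A rectangle lemma for resonant cycles}\label{s:rect}

Let $f\in\mathcal D$. Let $\mathcal T$ be the set of numbers $t=\sigma_q^{-n}$, where $n$ is positive and even and $\sigma_q^n$ is an integer power of $\sigma_p$. By {\bf RM}, this set accumulates at $0$ and is closed under squaring. For $t\in\mathcal T$ we have $\lambda_q^n=t^\theta$, and there is an integer $m$ with
\begin{equation}\label{eq:m}
\sigma_p^m=t^{-\theta},\qquad |\lambda_p|^m\le t^{15\theta}.
\end{equation}
For small $t\in\mathcal T$, define the curved rectangles
\[
B_i(t)=\Bigl\{(x,y):\ |y-Z_i(t)|<t^{(i+2)\theta},\quad |x-t^\theta\gamma_i(ty)|<t^{8\theta}\Bigr\}
\]
and the maps
\[
\Phi_{i,t}=L_q^{in}\circ T_j\circ L_p^m\circ G.
\]
The sets $B_i(t)$ are open and nonempty, and they shrink to $(0,z)$ as $t\to0$. In the coordinates $h_q$, the map $\Phi_{i,t}$ is the iterate $F^{m+in+e_i}$, where the integer $e_i$ does not depend on $t$.

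\begin{lem}\label{lem:rect}
For $i=1,2$ and every sufficiently small $t\in\mathcal T$, the map $\Phi_{i,t}$ is defined on $B_i(t)$, and
\[
\Phi_{i,t}(B_i(t))\subset B_j(t^i).
\]
\end{lem}

\begin{proof}
All implied constants are independent of $t$ and of the point. Let $(x,y)\in B_i(t)$, and denote its successive images under the four factors of $\Phi_{i,t}$ by $(\xi_l,\eta_l)$, $l=1,\dots,4$.

The number $\xi_1$ is bounded. Since $Z_i(t)$ is a critical point of $H_i(t,\cdot)$ and $2(i+2)\theta\le8\theta$, equation \eqref{eq:W} gives
\[
\eta_1=H_i(t,y)+O(t^{8\theta})=t^\theta W_i(t)+O(t^{(2i+4)\theta}).
\]
By \eqref{eq:m},
\[
\xi_2=O(t^{15\theta}),\qquad \eta_2=W_i(t)+O(t^{(2i+3)\theta}).
\]
As $W_i(0)=y_j$, this point is close to the exit of $T_j$. It lies within $O(t^{15\theta})$ of the vertical axis, so
\[
\xi_3=\gamma_j(\eta_3)+O(t^{15\theta}),\qquad \eta_3=\tau_j(\eta_2)+O(t^{15\theta}).
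\]
Put $s=t^i$. By {\bf MJ} and the inequality $2i+3\le7$,
\[
\eta_3=sZ_j(s)+O(t^{(2i+3)\theta}).
\]
Finally, $\eta_4=\eta_3/s$ and $\xi_4=s^\theta\xi_3$. Thus
\[
\eta_4-Z_j(s)=O(t^{(2i+3)\theta-i}),\qquad
\xi_4-s^\theta\gamma_j(s\eta_4)=O(s^\theta t^{15\theta}).
\]

For $i=1$, the first error is $O(t^{5\theta-1})=o(s^{4\theta})$. For $i=2$ it is $O(t^{7\theta-2})=o(s^{3\theta})$, because $\theta\ge3$. In both cases it is $o(s^{(j+2)\theta})$. The second error is $O(s^{17\theta/2})=o(s^{8\theta})$. Hence $(\xi_4,\eta_4)\in B_j(s)$ when $t$ is small.
\end{proof}

\section{Asymptotic behavior along the rectangles}\label{s:asym}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Fix a small $t\in\mathcal T$ and put $U=h_q(B_1(t))$. By Lemma \ref{lem:rect}, the orbit of $U$ visits in turn the images under $h_q$ of
\[
B_1(t),\ B_2(t),\ B_1(t^2),\ B_2(t^2),\ B_1(t^4),\ B_2(t^4),\ \dots
\]
Between two visits it makes a \emph{passage} near $p$, described by the factor $L_p^m$ of $\Phi$, and then a passage near $q$, described by the factor $L_q^{in}$. Consecutive passages follow each other up to a bounded gap or overlap. The integer $n$ doubles at every second visit, and $m$ is a fixed multiple of $n$. So there is $c_0>0$ such that
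\begin{equation}\label{eq:long}
\text{every passage starting at a large time $N$ has length at least $c_0N$.}
\end{equation}

\emph{The domain is wandering.}
At the beginning of a passage the image of $U$ is close to an entry point, and at its end it is close to an exit point. By the proof of Lemma \ref{lem:rect}, these distances tend to $0$. During a passage, widths decrease and heights increase, and every point stays close to a fixed compact part of the two axes. Therefore the passages take place in fixed compact subsets of the domains of $h_p$ and $h_q$, and $\operatorname{diam}f^N(U)\to0$.

Suppose that $x$ and $f^d(x)$ both lie in $U$ for some $d\ge1$. Then the distance between $f^N(x)$ and $f^{N+d}(x)$ tends to $0$, so every point of $\omega(x)$ is periodic. This is false, since $\omega(x)$ contains the heteroclinic point $h_q(0,z)$. Hence the images of $U$ are pairwise disjoint.

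For the two remaining properties we use an elementary fact. If $u_N/N\to\ell\in\R$ and $\kappa>0$, then
\begin{equation}\label{eq:slope}
\frac{u_{N'}-u_N}{N'-N}\to\ell\qquad\text{as $N\to\infty$ with $N'\ge(1+\kappa)N$.}
\end{equation}

\emph{Lyapunov exponents.}
Let $x\in U$ and $v\ne0$, and put $u_N=\log\|DF^N(x)v\|$. The sequence $u_N/N$ is bounded. Suppose that it converges to $\ell$. On the compact sets above, $Dh_p$, $Dh_q$ and their inverses are bounded. So, along a passage near $p$ that starts at time $N$,
\[
u_{N+e}=\max\{A+e\log|\lambda_p|,\ A'+e\log\sigma_p\}+O(1),
\]
where $A,A'\in[-\infty,\infty)$ depend on the passage and the error is uniform. The maximum has at most one corner. It is therefore affine on the first or the second half of the passage, with slope $\log|\lambda_p|$ or $\log\sigma_p$. By \eqref{eq:long} and \eqref{eq:slope},
\[
\ell\in\{\log|\lambda_p|,\ \log\sigma_p\}.
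\]
The passages near $q$ show in the same way that $\ell\in\{\log|\lambda_q|,\log\sigma_q\}$. These two sets are disjoint by {\bf RM}. So $u_N/N$ diverges, and hence so does $\frac1N\log\|Df^N(x)v\|$.

\emph{Time averages.}
Take a continuous function $\varphi$ equal to $1$ near the orbit of $p$ and to $0$ near the orbit of $q$. Its average along the passages near $p$ tends to $1$, and its average along the passages near $q$ tends to $0$. By \eqref{eq:long} and \eqref{eq:slope}, its time averages converge at no point of $U$.
\end{proof}

\section{Persistence in finite codimension}\label{s:pers}

We first explain how to obtain linearized families.

\begin{lem}\label{lem:fam}
Let $(f_a)$ be a smooth family. Suppose that the $K$-jets of the return maps at the continuations of $p$ and $q$ are conjugated to the fixed maps $L_p,L_q$ by jets depending smoothly on $a$. Then the family can be linearized. If its restriction to a linear subspace of parameters is already linearized, with these same maps $L_p,L_q$, the linearizations can be chosen to agree there with the given ones.
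\end{lem}

\begin{proof}
A polynomial change of coordinates depending smoothly on $a$ reduces the first assertion to Theorem \ref{thm:lin}. Let $h_a$ be the resulting germs at one of the saddles. Let $a\mapsto\bar a$ be a linear projection onto the subspace, and let $\hat h_{\bar a}$ be the given germs. The germ $h_{\bar a}^{-1}\circ\hat h_{\bar a}$ commutes with the linear map. So $h_a\circ h_{\bar a}^{-1}\circ\hat h_{\bar a}$ is a linearization with the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pers}]
Let $f\in\mathcal D$. Let $\mathcal J$ be the Lie group of $K$-jets of diffeomorphisms of $(\R^2,0)$. Fix smooth coordinates at $p$. For $\tilde f$ near $f$, let $J_p(\tilde f)\in\mathcal J$ be the jet of $\tilde f^P$ at the continuation of $p$, translated to the origin. The map $u\mapsto uJ_p(f)u^{-1}$ has constant rank. It therefore sends a small neighborhood of the identity onto a submanifold $\mathcal O_p\subset\mathcal J$, and has a smooth right inverse on it. Define $J_q$ and $\mathcal O_q$ in the same way. Let $k'$ be the codimension of $\mathcal O_p\times\mathcal O_q$ in $\mathcal J\times\mathcal J$.

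Composing $f$ with diffeomorphisms that fix $p,q$ and are supported near them changes $(J_p,J_q)$ in any desired direction. So there is a family $(g'_{b'})$, $b'\in\R^{k'}$, of such diffeomorphisms, with $g'_0=\mathrm{id}$, for which $b'\mapsto(J_p,J_q)(g'_{b'}\circ f)$ is transverse to $\mathcal O_p\times\mathcal O_q$ at $0$. Take $(g_{b''})$ from Lemma \ref{lem:sub} and put
\[
f_b=g_{b''}\circ g'_{b'}\circ f,\qquad b=(b',b'')\in\R^k,\qquad k=k'+1+14\theta.
\]

Let $(f_{a,b})$ be any smooth family with $f_{0,b}=f_b$. By the implicit function theorem, the condition $(J_p,J_q)\in\mathcal O_p\times\mathcal O_q$ defines a smooth graph $b'=b'(a,b'')$. Since $g_{b''}$ is supported away from the periodic orbits, $b'(0,b'')=0$. On this graph the multipliers are constant, and {\bf RM} and the jet condition in {\bf FL} hold. By Lemma \ref{lem:fam}, the family parametrized by $(a,b'')$ can be linearized so that the germs for $a=0$ are $h_p,h_q$. By Lemma \ref{lem:sub}, $\partial_{b''}\Psi(0,0)$ is invertible. Hence $\Psi=0$ along a $C^1$ graph $b''=b''(a)$, and the corresponding maps belong to $\mathcal D$. Thus $\mathcal D$ has codimension at most $k$ at $f$.

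Now restrict $b$ to a small closed ball. Suppose that there are families $(f_b^{(l)})$ that converge to $(f_b)$ in the $C^\infty$ topology and do not meet $\mathcal D$. Using the exponential map of a Riemannian metric, write $f_b^{(l)}=\exp(X_b^{(l)})\circ f_b$ with vector fields $X_b^{(l)}$. After passing to a subsequence, the $C^l$ norm of $X^{(l)}$ in the point and in $b$ is at most $2^{-l^2}$. Choose a smooth function $\chi$ supported in $(2/3,4/3)$ with $\chi(1)=1$. Then
\begin{equation}\label{eq:curve}
X_{a,b}=\sum_l\chi(2^la)\,X_b^{(l)}
\end{equation}
is smooth in all variables. The family $f_{a,b}=\exp(X_{a,b})\circ f_b$ equals $f_b$ for $a=0$ and equals $f_b^{(l)}$ for $a=2^{-l}$. By the first part of the proof, $(f_b^{(l)})$ meets $\mathcal D$ for all large $l$. This is a contradiction.
\end{proof}

\section{Resonant cycles for H\'enon maps}\label{s:henon}

Sections \ref{s:rect} and \ref{s:asym}, and Lemmas \ref{lem:tri} and \ref{lem:fam}, involve only a neighborhood of the compact set formed by the five orbits of the cycle. They therefore apply to maps of $\R^2$.

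\begin{proof}[Proof of Theorem \ref{thm:B}]
\emph{Step 1: a smooth example.}
Put
\[
\sigma_p=|\beta|^{-1/16},\qquad\sigma_q=|\beta|^{-1/2},\qquad\lambda_p=\beta/\sigma_p,\qquad\lambda_q=\beta/\sigma_q.
\]
Then {\bf RM} holds with $\theta=3$. Choose $Y_p,Y_q\in\R$ far apart. For $*\in\{p,q\}$, define $\phi$ on $I_*=[Y_*-1,Y_*+1]$ by
\[
\phi(Y)=(1+\beta)Y_*+(\lambda_*+\sigma_*)(Y-Y_*).
\]
Then $(Y_*,Y_*)$ is a fixed point of $H_\phi$, with the linearization
\[
h_*(x,y)=(Y_*+x+y,\ Y_*+\lambda_*x+\sigma_*y).
\]
However $\phi$ is extended, this formula remains valid near the points $(0,y)$ with $|y|<1$ and near the points $(x,0)$ with $|\lambda_*x|<1$.

Consider two germs of curves $(Y_0(v),Y_1(v))$ and $(Y_2(v),Y_3(v))$, where $Y_1,Y_2$ have nonzero derivatives and different values at the base point. The rules
\begin{equation}\label{eq:rule}
\phi(Y_1(v))=Y_2(v)+\beta Y_0(v),\qquad\phi(Y_2(v))=Y_3(v)+\beta Y_1(v)
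\end{equation}
define $\phi$ near these two values, and make $H_\phi^2$ carry the first parametrized curve to the second.

Choose $z\in(1/\sigma_q,1)$ and $\xi\in(1,1/|\lambda_p|)$. Use \eqref{eq:rule} to carry $h_q(0,v)$ to $h_p(\xi+v-z,(v-z)^2)$ for $v$ near $z$. This prescribes $\phi$ near $Y_q+\sigma_qz$ and $Y_p+\xi$, and it determines a quadratic tangency $G$ and its constant $c$.

Next choose $x_1,x_2\in(1,1/|\lambda_q|)$, and put $y_j=cx_i$. For generic choices there are integers $l_i$ such that $\bar y_i=\sigma_p^{-l_i}y_i$ satisfies $1/\sigma_p<|\bar y_i|<1$, and the six numbers
\[
Y_q+\sigma_qz,\qquad Y_p+\xi,\qquad Y_p+\sigma_p\bar y_i,\qquad Y_q+x_i\qquad(i=1,2)
\]
are distinct. They lie outside $I_p\cup I_q$. Put $\tau_i(v)=(v-y_i)/c$, and take $\gamma_1,\gamma_2$ from Lemma \ref{lem:tri}. Then $\gamma_1'(0)=1$ and $\gamma_2'(0)=0$, so $\gamma_i\circ\tau_i+\tau_i$ has nonzero derivative at $y_i$. We can therefore use \eqref{eq:rule} to carry $h_p(0,\sigma_p^{-l_i}v)$ to $h_q(\gamma_i(\tau_i(v)),\tau_i(v))$ for $v$ near $y_i$. Any smooth extension $\phi_0$ of the function so defined gives a map with a resonant cycle.

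Repeat the construction with $(v-z)^2+b_0$ in place of $(v-z)^2$, and with $\gamma_i+\sum_{0\le l<21}b_{i,l}y^l$ in place of $\gamma_i$. This gives a smooth family $\phi_b$, $b\in\R^{43}$, that is independent of $b$ on $I_p\cup I_q$. Here $V=b_0$, and the parameters $b_{i,l}$ do not affect $G$. So $D\Psi(0)$ is invertible by Lemma \ref{lem:tri}, as in the proof of Lemma \ref{lem:sub}. We may replace $\phi_b$ by its first-order Taylor expansion in $b$, since this does not change $D\Psi(0)$.

\emph{Step 2: polynomials.}
Let $J$ be a compact interval whose interior contains the coordinates of all points of the cycle. Let $\mathcal E$ be the affine space of smooth functions on $J$ with the same $K$-jets as $\phi_0$ at $Y_p$ and $Y_q$. By polynomial approximation and Hermite interpolation, $(\phi_b)$ is a $C^\infty$ limit of $43$-dimensional affine families of polynomials in $\mathcal E$. As in \eqref{eq:curve}, a subsequence of them consists of the slices $a=2^{-l}$ of a smooth family $(\phi_{a,b})$ in $\mathcal E$ with $\phi_{0,b}=\phi_b$.

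For $\phi\in\mathcal E$, the $K$-jets of $H_\phi$ at the two fixed points are those of $H_{\phi_0}$. So Lemma \ref{lem:fam} linearizes this family, keeping the germs $h_p,h_q$ for $a=0$. By the implicit function theorem, for a large $l$ there is a point of the slice $a=2^{-l}$ at which $\Psi=0$ and $\partial_b\Psi$ is invertible.

Let $d\ge2K+1$ be at least the degree of every polynomial in this slice, and let $\mathcal E_d$ be the set of polynomials of degree at most $d$ in $\mathcal E$. By Lemma \ref{lem:fam}, the linearizations on the slice extend to a neighborhood of that point in $\mathcal E_d$. The resulting map $\Psi$ is a submersion there, so its zero set is a $C^1$ submanifold of codimension $43$ in $\mathcal E_d$. The space $\mathcal E_d$ has codimension $2K+2$ among all polynomials of degree at most $d$. Every $\phi$ in the zero set gives a map $H_\phi$ with a resonant cycle, and hence with an irregular domain by Theorem \ref{thm:irr}. This proves Theorem \ref{thm:B} with $k=2K+45$.
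\end{proof}

\end{document}
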